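\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb,amsthm}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\A{{\cal A}}
\def\Ex{{\mathbf E}}
\def\Var{{\mathbf{Var}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the shrink-and-bifurcate bound \\ for semi-algebraic optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a short proof of a theorem of Katz and Sharir on optimization problems whose
critical values are determined, through a semi-algebraic predicate, by pairs out of $n$
objects with $t$ degrees of freedom. The theorem turns a sequential decision procedure of cost
$D(n)$ into an optimization algorithm of expected cost
$O^*\left(n^{2t/(3t-1)}D(n)^{(2t-2)/(3t-1)}+D(n)\right)$.

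The new ingredient is the interval-shrinking step. We color the objects at random with $L$
colors and search only among the monochromatic pairs. By Chebyshev's inequality, only
$O(L\log n)$ critical values survive, in expectation. The step needs no selection algorithm,
no biclique covers and no approximate counting. It only has to \emph{report} pairs within each
color class, and we show how to do so using ordinary, rather than multilevel, polynomial partitions.
\end{abstract}


\section{Introduction} \label{sec:int}

In this work we give a new proof of the main theorem of Katz and Sharir~\cite[Theorem 2.7]{KS},
which extends the `shrink-and-bifurcate' technique of Ben Avraham et al.~\cite{BFKKS} to the
following setting. We have a set $S$ of $n$ objects, each specified by $t$ real numbers, and a
constant-complexity semi-algebraic predicate $\Pi(o,o';r)$, where $o,o'$ are objects and $r$ is a
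real `growth parameter'. For each pair $o,o'\in S$, the predicate is false below some
\emph{critical value} $r_{o,o'}$ and true from that value on. We seek an unknown optimum $r^*$, and
we have a \emph{decision procedure} that tells, in $O(D(n))$ time, whether a given $r$ is at
least $r^*$. The procedure examines $r$ only by comparing it with critical values.

For example, $S$ may be a planar point set, $\Pi$ may state that two points are within distance
$r$, and $r^*$ may be the least step length that suffices for traveling between two designated
points in a prescribed number of steps. The decision procedure is then a breadth-first search, for
which no parallel version that is good enough for standard parametric search is known.

The theorem asserts that $r^*$ can be found in expected time
\begin{equation} \label{eq:main}
O^*\left(n^{2t/(3t-1)}D(n)^{(2t-2)/(3t-1)} + D(n)\right) ,
\end{equation}
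where $O^*(\cdot)$ suppresses a factor $O(n^\eps)$, for any fixed $\eps>0$. (The term $D(n)$ is
left implicit in \cite{KS}; see the remark following Theorem~\ref{th:main}.) The known proofs, as
well as ours, have two stages. \emph{Interval shrinking} confines $r^*$ to an interval with about
$L$ critical values, for a suitable parameter $L$. \emph{Bifurcation} then finds $r^*$ in
$O^*(L^{1/2}D(n))$ time, by simulating the decision procedure. Most of the work lies in the first stage.

Katz and Sharir shrink the interval in $O^*(n^{2t/(t+1)}/L^{(t-1)/(t+1)}+D(n))$ time. They use the
multilevel polynomial partitions of Matou\v{s}ek and Pat\'akov\'a~\cite{MP} in a primal-dual
recursion that is cut off at size $L$, and analyze it by an induction that involves $L$, two set
sizes, and H\"older's inequality. The recursion outputs two kinds of bicliques. These are passed to
a sampling procedure from \cite{BFKKS}, which estimates the number of critical values in the
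current interval and splits the interval if there are too many.

The simplest earlier proof that we know of is obtained from the work of Chan and Huang~\cite{CH}.
They draw $\log n$ pairs of random subsets of $S$, at geometrically varying rates, and search among
the critical values of each pair of subsets. They analyze the outcome by grouping the vertices of an
auxiliary graph according to their degrees. (A version with a single rate, also given in \cite{CH},
does not reach (\ref{eq:main}) for $t\ge 3$.) The search assumes an oracle that selects the $k$-th
smallest critical value between two sets of unequal sizes. For general semi-algebraic predicates,
this oracle has to be built from the range-searching machinery just mentioned, run to completion.
The resulting algorithm is faster than (\ref{eq:main}), for instance $O^*(n^{8/7})$ instead of
$O^*(n^{6/5})$ in the above example. We do not recover that improvement; our aim is a simple and
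complete proof of (\ref{eq:main}).

The proof consists of the following three parts.

\medskip
\noindent{\bf (i) Shrinking by random coloring.}
The shrinking bound of \cite{KS} can be written as
\[
\frac{n^{2t/(t+1)}}{L^{(t-1)/(t+1)}} = L\cdot\left(\frac nL\right)^{2t/(t+1)} ,
\]
which is the cost of $L$ ordinary range-searching problems of size $n/L$. We obtain such problems
by coloring $S$ at random with $L$ colors. Two objects receive the same color with probability
$1/L$, and these events are pairwise independent, which is all that the analysis needs. By first
running the same step with $n$ colors, we make the number of remaining candidates so small that we
can afford to list them. Selection, counting and bicliques thus disappear, and so do the truncated
recursion of \cite{KS} and the multiple sampling rates of \cite{CH}.

Sampling objects instead of pairs, in this context, is the idea of Chan and Huang. Keeping the
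monochromatic edges of a graph is a sampling device known from triangle counting~\cite{PT}, and
listing the candidates once there are few of them is familiar from slope selection~\cite{Ma91}.
As far as we know, random coloring has not been used for interval shrinking before.

\medskip
\noindent{\bf (ii) Reporting the pairs in a semi-algebraic relation.}
The only geometric task that remains is to report the related pairs among $n$ objects, in
$O^*(n^{2t/(t+1)})$ time plus the output size. This bound is known, but it carries much of the
difficulty of the theorem, so we prove it. Since we need neither a cutoff nor a bound for unequal
sizes, the analysis is a recurrence in one variable, summed as a geometric series. We use only the
basic polynomial partition of Guth and Katz~\cite{GK}, in the algorithmic form of Agarwal et
al.~\cite{AMS}. Points on the zero set are projected to a lower dimension, an idea taken from
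\cite{AMS}, and primal and dual steps alternate, as in algorithms for Hopcroft's problem~\cite{Ma93}.

\medskip
\noindent{\bf (iii) Bifurcation in rounds.}
We simulate the decision procedure in rounds of equal length, as described by Har-Peled~\cite{HP}
(who attributes the scheme, in essence, to \cite{BFKKS}), and undo steps using a log, as in Kaplan et
al.~\cite{KKSS}. Our only change here is to replace the bifurcation tree by a left-to-right scan of
the interval.


\section{The machinery: Random coloring and bifurcation in rounds} \label{sec:mach}

We identify each object with the point of $\reals^t$ that specifies it. A \emph{pair} is any
element of $S\times S$, and different pairs may have the same critical value. We denote the
decision procedure by $\A$, and let the integer $D=O(D(n))$ bound the number of its steps.\footnote{%
  We regard $\A$ as deterministic. A Monte Carlo procedure can be amplified so that, with high
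  probability, a single choice of its random bits is correct for all the $O(n^2)$ positions of $r$
  among the critical values. These bits are then fixed.}
As usual, we work in the real RAM model, in which root finding, quantifier elimination and the
computation of connected components take constant time on semi-algebraic data of constant
complexity~\cite{BPR}. We put
\[
\gamma = \frac{2t}{t+1} , \qquad\text{so that}\qquad 1\le\gamma<2 .
\]

The algorithm maintains an \emph{open} interval $I=(\alpha,\beta)$, initially the entire range of
$r$, that satisfies
\begin{equation} \label{eq:inv}
\alpha < r^* \le \beta .
\end{equation}
A pair is \emph{live} if its critical value lies in $I$. The interval changes in only one way. To
\emph{resolve} a list of $k\le n^2$ values in $I$, we sort them, locate $r^*$ among them by a
binary search guided by $\A$, and replace $I$ by the piece, among those into which the values cut
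it, that satisfies (\ref{eq:inv}). This takes $O((k+D)\log n)$ time, and afterwards $I$ contains
none of the $k$ values.

\subsection{Shrinking the interval by random coloring} \label{sec:shrink}

\noindent{\bf Reporting the pairs in a semi-algebraic relation.}
We use the following standard result. Here $Z(f)$ is the zero set of $f$, and a set \emph{crosses}
a cell if it meets the cell but does not contain it. The bounds on the number of cells and on the
number of crossed cells go back to \cite{Wa} and \cite{BB}, respectively.

\begin{theorem}[Guth and Katz~\cite{GK}; Agarwal et al.~\protect{\cite[Theorem 1.1 and Lemma 4.3]{AMS}}] \label{th:gk}
Fix $d\ge 1$. Given a set $A$ of at most $m$ points in $\reals^d$ and a parameter $1<q\le m$, one can
compute, in $O(mq+q^3)$ expected time, a nonzero polynomial $f$ of degree $O(q^{1/d})$, such that
$\reals^d\setminus Z(f)$ has $O(q)$ connected components (cells), each containing at most $m/q$
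points of $A$. Any semi-algebraic set of constant complexity crosses $O(q^{1-1/d})$ cells. The
implicit constants depend only on $d$ and on the complexity of that set.
\end{theorem}

\begin{lemma} \label{lem:report}
Let $0\le d,e\le t$, let $E\subseteq\reals^d\times\reals^e$ be semi-algebraic of constant
complexity, and let $\eps>0$. Given sets $A\subseteq\reals^d$ and $B\subseteq\reals^e$, of at most $n$
points each, one can report the $k$ elements of $E\cap(A\times B)$ in $O(n^{\gamma+\eps}+k)$ expected time.
\end{lemma}

\noindent{\bf Proof.}
We use induction on $d+e$, proving the claim for all constant bounds on the complexity of $E$ at
once. If $d=0$ or $e=0$ then $|A\times B|\le n$, and we test each of its elements. Assume then that
$d,e\ge 1$. Let $s$ be a large integer constant, to be fixed below, and round $n$ up to a power of
$s^{t+1}$. Let $T(u,v)$ denote the worst-case expected time for $|A|\le u$ and $|B|\le v$, not
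counting a constant time per reported element. We apply Theorem~\ref{th:gk} to $A$, with $m=u$ and
$q=s^t$, and treat the points on $Z(f)$ and those in the cells separately.

\smallskip
\noindent{\em Points on $Z(f)$.}
Choose a direction at which the top-degree homogeneous part of $f$ does not vanish, and call it
vertical. Each vertical line then meets $Z(f)$ in at most $\deg f$ points. For $1\le j\le\deg f$,
let $Z_j$ consist of the points that are the $j$-th lowest point of $Z(f)$ on their vertical line.
The vertical projection $\pi:\reals^d\to\reals^{d-1}$ is injective on $Z_j$. Hence, for $a\in Z_j$,
we have $(a,b)\in E$ if and only if $(\pi(a),b)$ belongs to
\[
E^{(j)} = \{ (\pi(x),y) \mid x\in Z_j,\ (x,y)\in E \} \subseteq \reals^{d-1}\times\reals^e .
\]
By quantifier elimination, $E^{(j)}$ is semi-algebraic of constant complexity. We apply the
induction hypothesis to $E^{(j)}$, $\pi(A\cap Z_j)$ and $B$, for each $j$, at a total cost of
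$O((u+v)^{\gamma+\eps})$.

\smallskip
\noindent{\em Points in the cells.}
For each cell $\tau$ and each $b\in B$, we compare $\tau$ with the set $E_b=\{x\mid (x,b)\in E\}$.
If $E_b$ contains $\tau$, we report $(A\cap\tau)\times\{b\}$. If it crosses $\tau$, we add $b$ to a
list $B_\tau$. Otherwise there is nothing to report. Since $d\le t$, the total length of the lists
is $O(vs^{t-t/d})=O(vs^{t-1})$. We cut each list $B_\tau$ into groups of size $v/s$, the last of
which may be smaller, and form a subproblem from $A\cap\tau$ and each group. There are $O(s^t)$
cells, and therefore $O(s^t)$ groups. Altogether,
\[
T(u,v) \le Cs^t\, T\left(u/s^t,\, v/s\right) + O\left((u+v)^{\gamma+\eps}\right) ,
\]
where $C$, unlike the constant in the last term, does not depend on $s$.

\smallskip
We perform this step with $u=v=n$, and then once more in each subproblem, with the roles of $A$ and
$B$ interchanged. The two sizes are now equal again, and we get
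\[
T(n,n) \le C^2s^{2t}\, T\left(n/s^{t+1},\, n/s^{t+1}\right) + O\left(n^{\gamma+\eps}\right) ,
\qquad T(1,1)=O(1) .
\]
Fix $s$ so that $s^{(t+1)\eps}\ge 2C^2$. Since $s^{2t}=(s^{t+1})^\gamma$, the $i$-th level of this
recursion costs $O(2^{-i}n^{\gamma+\eps})$, so $T(n,n)=O(n^{\gamma+\eps})$.
$\Box$

\medskip
A pair $(o,o')$ is live if and only if $\Pi(o,o';r)$ is false for some $r\in I$ and true for another.
By quantifier elimination, this is a semi-algebraic condition of constant complexity on $(o,o')$.
Lemma~\ref{lem:report} thus lets us report the live pairs within any subset of $S$.

\medskip
\noindent{\bf The shrinking procedure.}
For an integer $1\le L\le n$, the procedure is as follows.
\begin{quote}
{\sc Shrink}$(L)$: Give each object one of $L$ colors, uniformly and independently at random.
Report the live pairs within each color class, and resolve the list of all their critical values.
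\end{quote}

\begin{lemma} \label{lem:shrink}
Suppose that {\sc Shrink}$(L)$ is called when $M$ pairs are live. Then

\noindent
(i) the call takes $O^*\left(L(n/L)^\gamma + M/L + D\right)$ expected time, and

\noindent
(ii) the expected number of live pairs after the call is $O(L\log n)$.
\end{lemma}

\noindent{\bf Proof.}
(i) The size $n_i$ of the $i$-th class is binomial with mean $n/L\ge 1$, so $\Ex[n_i^2]\le 2(n/L)^2$.
As $\gamma<2$, Jensen's inequality gives $\Ex[n_i^\gamma]\le 2(n/L)^\gamma$. The expected number of
reported pairs is at most $M/L+n$, where the term $n\le L(n/L)^\gamma$ accounts for the pairs
$(o,o)$. Summing the bound of Lemma~\ref{lem:report} over the classes, and adding the cost of
resolving the list, we obtain (i).

(ii) Fix any $j$ pairs, and let $X$ be the number of monochromatic pairs among them. A pair $(o,o)$
is always monochromatic. A pair $(o,o')$ with $o\ne o'$ is monochromatic with probability $1/L$, even
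if we condition on all the colors except that of $o$, or on all except that of $o'$. It is therefore
independent of every pair other than $(o,o')$ and $(o',o)$. Hence $\Ex[X]\ge j/L$ and
$\Var[X]\le 2\Ex[X]$, and Chebyshev's inequality gives
\begin{equation} \label{eq:cheb}
\Pr[X=0] \le \frac{\Var[X]}{\Ex[X]^2} \le \frac{2L}{j} .
\end{equation}
Now list the pairs whose critical values are at least $r^*$, in increasing order of these values,
breaking ties in some fixed way. If the $j$-th pair is live after the call then, by (\ref{eq:inv}),
so are all the first $j$ pairs. No monochromatic pair is live after the call, so, by
(\ref{eq:cheb}), this has probability at most $2L/j$. The same holds for the pairs whose critical
values are smaller than $r^*$, listed in decreasing order. The expected number of live pairs is thus
at most $2\sum_{j=1}^{n^2} 2L/j = O(L\log n)$.
$\Box$

\medskip
We call {\sc Shrink}$(n)$ and then {\sc Shrink}$(L)$. In the first call $M\le n^2$, so it takes
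$O^*(n+D)$ expected time. In the second call $\Ex[M]=O(n\log n)$, so the term $M/L$ is absorbed in
the term $L(n/L)^\gamma\ge n$. We have thus shown:

\begin{theorem} \label{th:shrink}
For any integer $1\le L\le n$, one can compute, in $O^*\left(L(n/L)^\gamma + D\right)$ expected time, an
interval that satisfies (\ref{eq:inv}) and for which the expected number of live pairs is $O(L\log n)$.
\end{theorem}

\subsection{Bifurcation in rounds} \label{sec:bifur}

Suppose that $M$ pairs are live, and fix an integer $1\le\ell\le D$. We simulate $\A$ in
$\lceil D/\ell\rceil$ rounds, each of which advances it by $\ell$ steps (or until it halts). Between
rounds, the part of the execution simulated so far is the same for all $r\in I$, and we hold the
state in which it ends.

A round scans $I=(\alpha,\beta)$ from left to right, starting at $c_0=\alpha$. Given $c_i<\beta$, we
make a \emph{trial}, in which we run the next $\ell$ steps as if $r$ were slightly larger than $c_i$.
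That is, a comparison with a critical value $c$ is answered by `$r>c$' if $c\le c_i$, and by `$r<c$'
otherwise. Let $c_{i+1}$ be the minimum of $\beta$ and of the values $c$ that received the latter
answer. All the answers are correct for every $r\in(c_i,c_{i+1})$, so the trial is the true execution
of $\A$ for every such $r$. We then undo the trial, using a log of the changes that it made to the
memory. Running a trial and undoing it take $O(\ell)$ time.

The scan ends when it reaches $c_{k+1}=\beta$, for some $k\ge 0$. We then resolve the values
$c_1,\ldots,c_k$, which turns $I$ into one of the intervals $(c_i,c_{i+1})$. We repeat the trial of that
interval, this time without undoing it, and this completes the round, in
$O((k+1)\ell+(k+D)\log n)$ time. The values $c_1<\cdots<c_k$ are critical values that lie in $I$ before
the round and not after it. Hence the numbers $k$ add up, over all rounds, to at most $M$.

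After the last round $\A$ has halted, with the same answer for all $r\in I$. By (\ref{eq:inv}), some
$r\in I$ is smaller than $r^*$, and therefore all of them are. Thus $\beta\le r^*$, and (\ref{eq:inv})
implies that $r^*=\beta$. Summing the costs of the rounds, we obtain:

\begin{proposition} \label{pr:bifur}
Given an interval that satisfies (\ref{eq:inv}), with $M$ live pairs, and an integer $1\le\ell\le D$,
one can compute $r^*$ in $O\left((M\ell+D^2/\ell)\log n\right)$ time.
\end{proposition}

\noindent{\bf Remark.}
For $\ell=1$ a round involves at most one comparison, so $k\le 1$, and the total cost is $O^*(D^2)$
regardless of $M$. This is Megiddo's sequential parametric search~\cite{Me}.

\subsection{The complete algorithm} \label{sec:overall}

Assume first that $D\ge n^{1/2}$. For an integer $1\le L\le n$, we apply Theorem~\ref{th:shrink}, and then
Proposition~\ref{pr:bifur} with $\ell=\lceil D/L^{1/2}\rceil$; note that $1\le D/L^{1/2}\le D$. The
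bound in the proposition is linear in $M$, and $\Ex[M]=O(L\log n)$, so the total expected time is
\[
O^*\left( \frac{n^\gamma}{L^{\gamma-1}} + L^{1/2}D \right) .
\]
If $D>n^\gamma$, we take $L=1$ and get $O^*(D)$. Otherwise the two terms are equal when
$L^{\gamma-1/2}=n^\gamma/D$. This value of $L$ lies in $[1,n]$, because $n^{1/2}\le D\le n^\gamma$, and we
round it up to an integer. Since $\gamma-\frac12=\frac{3t-1}{2(t+1)}$, both terms are then of order
\[
\left(\frac{n^\gamma}{D}\right)^{(t+1)/(3t-1)} D = n^{2t/(3t-1)}D^{(2t-2)/(3t-1)} .
\]
Finally, if $D<n^{1/2}$, we skip the shrinking and take $\ell=1$. By the preceding remark this costs
$O^*(D^2)$, and $D^2=D^{4t/(3t-1)}D^{(2t-2)/(3t-1)}$ is at most the same expression. In summary, we have:

\begin{theorem}[Katz and Sharir~\protect{\cite[Theorem 2.7]{KS}}] \label{th:main}
Let $S$ be a set of $n$ objects with $t$ degrees of freedom, whose pairs determine critical values
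through an $r$-monotone semi-algebraic predicate $\Pi(o,o';r)$ of constant complexity. Suppose that an
optimization problem on $S$ has a decision procedure that takes $O(D(n))$ time and accesses its
parameter only through comparisons with these critical values. Then the optimum $r^*$ can be
computed in randomized expected time
\[
O^*\left(n^{2t/(3t-1)}D(n)^{(2t-2)/(3t-1)} + D(n)\right) .
\]
\end{theorem}

\noindent{\bf Remark.}
The term $D(n)$ matters only when $D(n)>n^{2t/(t+1)}$, in which case the first term is smaller than the
cost of a single call to the decision procedure. It is omitted from the statement in \cite{KS}, but
the algorithm given there incurs it too (see \cite[Theorem 2.4]{KS}). Note also that our algorithm
never has to check how well the shrinking has worked. The colorings affect the running time but not the output.


\section{Applications} \label{sec:app}

Theorem~\ref{th:main} has the same hypotheses as the theorem in \cite{KS}, so it can replace that theorem
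wherever it applies. The most common case is the following one.

\begin{corollary}
If the decision procedure in Theorem~\ref{th:main} takes $O^*(n)$ time, then $r^*$ can be computed in
$O^*\left(n^{(4t-2)/(3t-1)}\right)$ randomized expected time.
\end{corollary}

With $t=d$ and the linear-time decision procedure of \cite{BFKKS}, this is the bound of \cite{KS} for
the discrete Fr\'echet distance with one-sided shortcuts in $\reals^d$. With $t=2$ and $t=3$ it gives
the bounds $O^*(n^{6/5})$ and $O^*(n^{5/4})$ for reverse shortest paths in unit-disk graphs and in general
disk graphs, respectively. For these two problems one should use the decision procedures of Kaplan et
al.~\cite{KKSS}, who point out that the grid-based procedure invoked in \cite{KS} also compares $r$ with
values that are not determined by pairs.


\begin{thebibliography}{99}

\bibitem{AMS}
P.~K. Agarwal, J.~Matou\v{s}ek and M.~Sharir,
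On range searching with semialgebraic sets II,
{\it SIAM J. Comput.} 42 (2013), 2039--2062. Statements are numbered as in arXiv:1208.3384.

\bibitem{BB}
S.~Barone and S.~Basu,
Refined bounds on the number of connected components of sign conditions on a variety,
{\it Discrete Comput. Geom.} 47 (2012), 577--597.

\bibitem{BPR}
S.~Basu, R.~Pollack and M.-F. Roy,
{\it Algorithms in Real Algebraic Geometry}, 2nd edition, Springer, Berlin, 2006.

\bibitem{BFKKS}
R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz and M.~Sharir,
The discrete and semicontinuous Fr\'echet distance with shortcuts via approximate distance counting and selection,
{\it ACM Trans. Algorithms} 11 (2015), Article 29.

\bibitem{CH}
T.~M. Chan and Z.~Huang,
Faster algorithms for reverse shortest path in unit-disk graphs and related geometric optimization problems:
Improving the shrink-and-bifurcate technique,
{\it Proc. 41st Sympos. Computational Geometry}, 2025, Article 32. Also in arXiv:2504.06434.

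\bibitem{GK}
L.~Guth and N.~H. Katz,
On the Erd\H{o}s distinct distances problem in the plane,
{\it Annals Math.} 181 (2015), 155--190.

\bibitem{HP}
S.~Har-Peled,
Bifurcation: How to explore a tree, arXiv:2510.01939, 2025.

\bibitem{KKSS}
H.~Kaplan, M.~J. Katz, R.~Saban and M.~Sharir,
The unweighted and weighted reverse shortest path problem for disk graphs,
{\it Proc. European Sympos. Algorithms}, 2023. Also in arXiv:2307.14663.

\bibitem{KS}
M.~J. Katz and M.~Sharir,
Efficient algorithms for optimization problems involving semi-algebraic range searching,
arXiv:2111.02052, 2021.

\bibitem{Ma91}
J.~Matou\v{s}ek,
Randomized optimal algorithm for slope selection,
{\it Inform. Process. Lett.} 39 (1991), 183--187.

\bibitem{Ma93}
J.~Matou\v{s}ek,
Range searching with efficient hierarchical cuttings,
{\it Discrete Comput. Geom.} 10 (1993), 157--182.

\bibitem{MP}
J.~Matou\v{s}ek and Z.~Pat\'akov\'a,
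Multilevel polynomial partitions and simplified range searching,
{\it Discrete Comput. Geom.} 54 (2015), 22--41.

\bibitem{Me}
N.~Megiddo,
Combinatorial optimization with rational objective functions,
{\it Math. Oper. Res.} 4 (1979), 414--424.

\bibitem{PT}
R.~Pagh and C.~E. Tsourakakis,
Colorful triangle counting and a MapReduce implementation,
{\it Inform. Process. Lett.} 112 (2012), 277--281.

\bibitem{Wa}
H.~E. Warren,
Lower bounds for approximation by nonlinear manifolds,
{\it Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}

\end{document}
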